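\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,url,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}

\title[A short proof of decay for Kerr--de Sitter]%
{A short proof of exponential decay\\
for slowly rotating\\
Kerr--de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dyatlov's theorem that linear waves on a slowly
rotating Kerr--de Sitter black hole converge exponentially to a constant,
up to and beyond the event horizons. Trapping is handled by pairing the
stationary equation with one explicit second order operator in the radial
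variable. No microlocal analysis, Morawetz estimate, or previously
constructed resolvent is used.
\end{abstract}

\maketitle

This note concerns the wave equation on the Kerr--de Sitter spacetime with
fixed mass $M_0>0$ and cosmological constant $\Lambda>0$, where
$9\Lambda M_0^2<1$, and with small rotation parameter $a$. The region
between the event horizons is $M=\{r_-<r<r_+\}$. In the coordinates
$(t_+,r,\theta,\varphi_+)$ recalled in Section~1.2, the metric $g$ continues
smoothly to $M_\delta=\{r_--\delta<r<r_++\delta\}$, and Sobolev norms on
$M_\delta$ refer to the product structure
$\mathbb R\times(r_--\delta,r_++\delta)\times\mathbb S^2$ given by these
coordinates. Put $\alpha=\Lambda a^2/3$ and
$$
\Pi_0f={1+\alpha\over 4\pi(r_+^2+r_-^2+2a^2)}\int_M f\,d\Vol.
$$

\begin{theo}\label{t:main}
There exist $a_0,\delta_0,\nu_0>0$ such that for all $|a|<a_0$,
$0<\delta<\delta_0$, $0<\nu<\nu_0$, and all real $s\geq1$, the following
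holds with some constant $C$. If $u\in H^2_{\loc}(M_\delta)$ is supported in
$\{t_+>-T\}$ for some $T$, and $f=\Box_gu$ satisfies
$e^{\nu t_+}f\in H^s(M_\delta)$, then
\begin{equation}\label{e:main}
\|e^{\nu t_+}(u-\Pi_0f)\|_{H^s(M_\delta)}\leq
C\|e^{\nu t_+}f\|_{H^s(M_\delta)}.
\end{equation}
\end{theo}

Theorem~\ref{t:main} contains the main result of Dyatlov~\cite{dy2}, which
has the $H^{s+\varkappa}$ norm, $\varkappa>0$, on the right-hand side. The
statement is known, also with $\varkappa=0$ (see~\cite{v,p-v,hi}); what we
offer is a simpler proof. Besides standard facts on Sobolev spaces, elliptic
operators on the sphere, and ordinary differential equations, it uses only
the well-posedness of hyperbolic equations, in the form stated in
Section~1.1.

We work with the stationary operator $P(\omega)$ on a slice that crosses both
horizons. The main step is the bound
$\|u\|_{L^2}\leq C\|P(\omega)u\|_{L^2}$ between the horizons, for large
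$|\omega|$ in a half-plane $\Imag\omega\geq-\nu$
(Proposition~\ref{l:high}). On each azimuthal mode, multiplication by a
phase brings $P(\omega)$, up to a small error, to the form
$$
A+Q-i\omega S-\omega^2\lambda,\qquad
A=-\partial_r\Delta\partial_r+q(r),\quad S=2w(r)\partial_r+w'(r).
$$
Here $Q\geq0$ and $\lambda>0$ act only in the angular variables, and $\Delta$
vanishes at the horizons, so that $A$ is symmetric with no boundary
conditions. For an explicit $q$, the form $\Real\langle Sv,Av\rangle$ is
coercive (Proposition~\ref{l:coercive}). Pairing the equation with
$\omega Av$ and taking the imaginary part then gives the bound.

The rest of the argument follows familiar lines. The red-shift vector field
of Dafermos and Rodnianski~\cite{d-r1,d-r2}, applied to the stationary
problem as in Warnick~\cite{wa} and Gannot~\cite{ga}, upgrades the $L^2$
bound to all Sobolev norms on the whole slice. Bounded frequencies are
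reduced by compactness to the case $a=0$; perturbation from that case is also
used in~\cite{dy1,v}. We include the proofs of both steps.

For $a=0$, exponential decay is due to Bony and H\"afner~\cite{b-h} away from
the horizons, and to Melrose, S\'a Barreto, and Vasy~\cite{m-sb-v} up to
them. The proof in~\cite{dy2} rests on the resolvent of~\cite{dy1}, which is
built by separation of variables and estimated by complex scaling and the
methods of Wunsch and Zworski~\cite{w-z}. Vasy~\cite{v} gave a microlocal
proof on a slice extending past the horizons, again using~\cite{w-z} at the
trapped set; see also Fang~\cite{fa}. The work of Petersen and
Vasy~\cite{p-v}, combined with the mode stability theorem of Hintz~\cite{hi},
now gives exponential decay for all subextremal parameters. Our argument
covers only small $a$.

The closest earlier work is that of Holzegel and Kauffman~\cite{h-k1,h-k2}
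for $\Lambda=0$ and of Mavrogiannis~\cite{ma1,ma3} for $\Lambda>0$. They
commute the equation with a first order operator $\mathcal G$ adapted to
trapping, and in~\cite{ma1,ma3} this leads to exponential decay. The phase
that we use is theirs. After conjugation by it, $\mathcal G$ is essentially
$\sqrt\Delta\,\partial_r$, the principal part of $A$ is
$\mathcal G^*\mathcal G$, and~\eqref{e:good-sign} below is the favorable sign
that they discovered. Their proofs rely on a separately established Morawetz
estimate (see~\cite{ma2} for Kerr--de Sitter) and, when $a\neq0$, on
pseudodifferential commutator estimates for time cutoffs. Here the potential
$q$ takes the place of the Morawetz estimate, and working at complex
frequencies removes the need for time cutoffs.

\section{The wave operator and red-shift estimates}

\subsection{The energy identity}

Let $\Sigma$ be a compact manifold with boundary, equipped with a smooth
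positive density, and let $\Div$ be the divergence on
$\mathbb R_t\times\Sigma$ for the product density. Let $G$ be a
$t$-independent dual metric of signature $(+,-,-,-)$, and put
$PU=\Div(G\,dU)$. For a real function $U$, a vector field $X$, and a function
$N$, define
$$
J=2(XU+NU)\,G\,dU-G(dU,dU)X,\qquad
B=\mathcal L_XG+(\Div X-2N)G.
$$
The Leibniz rule gives
\begin{equation}\label{e:energy}
2(XU+NU)PU=\Div J+B(dU,dU)-2U\,G(dU,dN).
\end{equation}
For complex $U$ we add the identities for $\Real U$ and $\Imag U$. We use the
usual positivity of energy: if $X$ and a covector $\zeta$ are timelike,
$\zeta(X)>0$, and $N=0$, then $\zeta(J)$ is a positive definite quadratic
form in $dU$.

Suppose that $dt$ and the outward conormal to
$\mathbb R\times\partial\Sigma$ are timelike, and are positive on a common
timelike vector field. Then the forward problem is well posed without
boundary conditions, in the following sense
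(see~\cite[Section~23.2]{ho} and~\cite[Section~3.1]{d-r2}). Regularity is
understood up to the boundary.
\begin{itemize}
\item[(F1)] For $F\in C_0^\infty(\mathbb R\times\Sigma)$, the equation $PU=F$
has a smooth solution vanishing for large negative $t$, called the forward
solution. Its derivatives of order at most $k$ are $O(e^{C_kt})$, with $C_k$
independent of $F$.
\item[(F2)] If $U\in H^2_{\loc}(\mathbb R\times\Sigma)$ vanishes for $t<-T$,
then
$$
\|U\|_{H^1(\{t<T'\})}\leq C_{T,T'}\|PU\|_{L^2(\{t<T'\})}
\quad\text{for all }T'.
$$
\end{itemize}

\subsection{The Kerr--de Sitter wave operator}

Put $b=1+\alpha$ and
$$
\Delta=(r^2+a^2)\Big(1-{\Lambda r^2\over3}\Big)-2M_0r,\quad
\Delta_\theta=1+\alpha\cos^2\theta,\quad
\rho^2=r^2+a^2\cos^2\theta.
$$
For small $a$, the function $\Delta$ is positive between two simple roots
$0<r_-<r_+$, which depend smoothly on $a$. In Boyer--Lindquist coordinates
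$(t,r,\theta,\varphi)$ we have $d\Vol=b^{-2}\rho^2\,dt\,dr\,dS$, where $dS$
is the round measure on $\mathbb S^2$, and
$$
\rho^2\Box_g={\mathcal T^2\over\Delta}-\partial_r\Delta\partial_r+Q
-{b^2\over\Delta_\theta}
(a^2\sin^2\theta\,\partial_t^2+2a\,\partial_t\partial_\varphi),
$$
where
$$
\mathcal T=b\big((r^2+a^2)\partial_t+a\partial_\varphi\big),\qquad
Q=-{1\over\sin\theta}\partial_\theta\Delta_\theta\sin\theta\,\partial_\theta
-{b^2\over\Delta_\theta\sin^2\theta}\partial_\varphi^2.
$$
The operator $Q$ is the Laplacian of the smooth metric
$\Delta_\theta^{-1}d\theta^2+b^{-2}\Delta_\theta\sin^2\theta\,d\varphi^2$ on
$\mathbb S^2$. It is elliptic, and it is symmetric and nonnegative on
$L^2(dS)$.

The coordinates of~\cite{dy2} are $t_+=t-F_t(r)$ and
$\varphi_+=\varphi-F_\varphi(r)$, where $F_t,F_\varphi$ are smooth on
$(r_-,r_+)$ and, near $r_\pm$, have derivatives $\pm b(r^2+a^2)/\Delta$ and
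$\pm ab/\Delta$ respectively. As in~\cite{hi}, we take instead
$$
F_t'={y\,b(r^2+a^2)\over\Delta},\quad F_\varphi'={y\,ab\over\Delta},\qquad
y(r)={2r-r_+-r_-\over r_+-r_-}.
$$
Since $y(r_\pm)=\pm1$, the new coordinates differ from $t_+,\varphi_+$ by
functions of $r$ that are smooth across the horizons. The norms
in~\eqref{e:main} are thus replaced by equivalent ones. From now on
$t,\varphi$ denote the new coordinates.

The change of variables replaces $\partial_r$ by
$\partial_r-y\mathcal T/\Delta$, so $P=\rho^2\Box_g$ becomes
\begin{equation}\label{e:P}
\begin{aligned}
P={}&-\partial_r\Delta\partial_r+y\mathcal T\partial_r+\partial_r\,y\mathcal T
+{1-y^2\over\Delta}\mathcal T^2\\
&+Q-{b^2\over\Delta_\theta}
(a^2\sin^2\theta\,\partial_t^2+2a\,\partial_t\partial_\varphi).
\end{aligned}
\end{equation}
The quotient $(1-y^2)/\Delta$ is analytic and positive near $[r_-,r_+]$. The
operator $P$ has the form considered in Section~1.1, with $G=\rho^2g^{-1}$
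and the density $dt\,dr\,dS$. Replacing $\partial_t$ by $-i\omega$, we obtain
the stationary operator
\begin{equation}\label{e:P-omega}
P(\omega)=-\partial_r\Delta\partial_r+Q
-i\omega(2W\partial_r+W')-\omega^2h+aZ\partial_\varphi.
\end{equation}
Here $W=b\,y\,(r^2+a^2)$ and $h=G(dt,dt)$, while $Z$ is a linear combination
of $1,\omega,\partial_r,\partial_\varphi$ whose coefficients are smooth and
independent of $\varphi$ and $\omega$. For $a=0$, we have
$h=(1-y^2)r^4/\Delta>0$.

Let $\Sigma_0=[r_-,r_+]\times\mathbb S^2$. Integrating~\eqref{e:P-omega} and
using $\Delta(r_\pm)=0$, we get the conservation law
\begin{equation}\label{e:conservation}
\int_{\Sigma_0}P(\omega)u=-i\omega\,\ell(\omega)u,\qquad
\ell(\omega)u:=\int_{\Sigma_0}(2W\partial_ru+W'u-i\omega hu).
\end{equation}
The functional $\ell(\omega)$ is bounded on $H^1$, and
\begin{equation}\label{e:ell-one}
\ell(0)1=4\pi b(r_+^2+r_-^2+2a^2).
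\end{equation}

\subsection{Red-shift estimates}

We write covectors as $\zeta=\tau\,dt+\xi\,dr+\eta$, with
$\eta\in T^*\mathbb S^2$. Until Section~2.3, the letters $c,C$ denote
positive constants independent of $u$, $\omega$, and small $a$.

\begin{prop}\label{l:multiplier}
There exist compact intervals $I_0,I$, a vector field
$X=X_r(r)\partial_r+X_t(r)\partial_t$, and a function $N(r)$ supported in
$I_0$, all independent of $a$, such that for small $a$ we have
$I_0\subset(r_-,r_+)$, the interior of $I$ contains $[r_-,r_+]$, and for
$r\in I$:
\begin{enumerate}
\item $dt$ and $X$ are timelike, and $X_t>0$;
\item $X_r\Delta'\leq0$, and if $\pm(r-r_\pm)>0$, then $\Delta<0$ and
$\pm X_r>0$;
\item $B(\zeta,\zeta)\geq c|\zeta|^2-C\,1_{I_0}(r)\,\tau^2$.
\end{enumerate}
\end{prop}
\begin{proof}
Let first $a=0$. Then
$$
G(\zeta,\zeta)=h\tau^2+2W\tau\xi-\Delta\xi^2-|\eta|^2,\qquad
r^2g(X,X)=\Delta X_t^2+2WX_tX_r-hX_r^2.
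$$
Take $X_r$ supported in small neighborhoods of $r_\pm$, on which $\pm W>0$
and $\mp\Delta'>0$. We require that $\pm X_r\geq0$ there, $X_r(r_\pm)=\pm1$,
and $X_r'(r_\pm)=-1$. At $r=r_\pm$, the form $B_0=\mathcal L_XG+(\Div X)G$
equals
$$
\big((X_rh)'-2WX_t'\big)\tau^2+2X_rW'\tau\xi+|\Delta'|\xi^2+|\eta|^2.
$$
Choose $X_t$ with $\mp X_t'(r_\pm)$ so large that this is positive definite.
Adding a large constant to $X_t$ does not change $B_0$, and it makes $X$
timelike on $[r_-,r_+]$, because there $\Delta$ and $WX_r$ are nonnegative
and have no common zero. Now (1) and (2) hold if $I$ is a small enough
neighborhood of $[r_-,r_+]$, and we may assume that $B_0$ is positive
definite on $I$ outside a compact interval $I_1\subset(r_-,r_+)$.

On compact subsets of $(r_-,r_+)$ we have
$-G(\zeta,\zeta)\geq c|\zeta|^2-C\tau^2$. So (3) holds for $B=B_0-2NG$ if
$N\in C_0^\infty(r_-,r_+)$ is nonnegative and large on $I_1$, and $I_0$ is a
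neighborhood of $\supp N$. All the properties persist for small $a$ by
continuity; for (2), note that $\Delta'\neq0$ on $\supp X_r$.
\end{proof}

Put $\Sigma=I\times\mathbb S^2$ and $K=I_0\times\mathbb S^2$. Since
$G(dr,dr)=-\Delta$, properties (1) and (2) show that (F1) and (F2) apply to
$\Sigma$, and also to any smaller slice $[r_--\delta,r_++\delta]\times
\mathbb S^2$ with $\delta>0$. We write $\gamma=\Imag\omega$,
$\langle\omega\rangle=(1+|\omega|^2)^{1/2}$, and
$$
\|u\|_k^2=\sum_{j=0}^k\langle\omega\rangle^{2(k-j)}\|u\|^2_{H^j(\Sigma)}.
$$

\begin{prop}\label{l:red-shift}
There exist $\nu_1,\gamma_0>0$ such that for small $a$, $\gamma\geq-\nu_1$,
and $u\in C^\infty(\Sigma)$,
\begin{equation}\label{e:red-shift}
\|u\|_1\leq C\|P(\omega)u\|_0+C\langle\omega\rangle\|u\|_{L^2(K)},
\end{equation}
and the last term can be omitted if $\gamma\geq\gamma_0$. Moreover, for every
integer $k\geq0$,
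\begin{equation}\label{e:higher}
\|u\|_{k+1}\leq C_k\big(\|P(\omega)u\|_k+\langle\omega\rangle\|u\|_k\big).
\end{equation}
\end{prop}
\begin{proof}
Apply~\eqref{e:energy} to $U=e^{-i\omega t}u$ and integrate over
$\{0\}\times\Sigma$. The current $J$ is $e^{2\gamma t}$ times a
$t$-independent field, so the integral of $\Div J$ is
$2\gamma\int_\Sigma dt(J)$ plus the flux through $\partial\Sigma$. By
positivity of energy, this flux is nonnegative, and
$$
c|dU|^2-C1_K|u|^2\leq dt(J)\leq C|dU|^2+C1_K|u|^2.
$$
Integration in $r$ also gives
$\|u\|_1\leq C\|dU\|_{L^2(\Sigma)}+C\|u\|_{L^2(K)}$. Together with property
(3), this shows that for $\nu_1$ small and $\gamma\geq-\nu_1$,
\begin{equation}\label{e:garding}
c(1+|\gamma|)\|u\|_1^2\leq
\Real\big\langle P(\omega)u,\,X_r\partial_ru+(N-i\omega X_t)u\big\rangle
+C\langle\omega\rangle^2\|u\|^2_{L^2(K)}.
\end{equation}
This implies~\eqref{e:red-shift}. For large $\gamma$, the last term
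of~\eqref{e:garding} is absorbed on the left.

We prove~\eqref{e:higher} by induction on $k$, simultaneously for all the
operators $P_j=P(\omega)-j\Delta'\partial_r$, $j=0,1,2,\dots$, with constants
depending on $j$. For $k=0$, substitute $P(\omega)=P_j+j\Delta'\partial_r$
into~\eqref{e:garding}. As $X_r\Delta'\leq0$, the new term contributes at
most $C_j\langle\omega\rangle\|u\|_1\|u\|_0$, and the claim follows.

Let $k\geq1$, and put $\mathcal E=\|P_ju\|_k+\langle\omega\rangle\|u\|_k$.
Since $\partial_\varphi$ commutes with $P_j$, the inductive hypothesis gives
$\|\partial_\varphi u\|_k\leq C\mathcal E$. Let $Y$ be the sum of the last
three terms of~\eqref{e:P-omega}. Each of them has a factor $\omega$ or
$\partial_\varphi$, so
$$
\|Yu\|_{k-1}+\|[\partial_r,Y]u\|_{k-1}\leq C\mathcal E.
$$
Next,
$$
P_{j+1}\partial_ru=\partial_rP_ju+(j+1)\Delta''\partial_ru-[\partial_r,Y]u,
$$
and the inductive hypothesis for $P_{j+1}$ gives
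$\|\partial_ru\|_k\leq C\mathcal E$. Solving for $Qu$ in the definition of
$P_ju$, we now get $\|Qu\|_{k-1}\leq C\mathcal E$. The elliptic estimate for
$Q$ on each sphere then bounds the purely angular derivatives of order $k+1$.
Hence $\|u\|_{k+1}\leq C\mathcal E$.
\end{proof}

\section{Resolvent bounds and proof of the theorem}

\subsection{High frequencies}

For $v\in C^\infty(\Sigma_0)$, we write $v'=\partial_rv$ and
$\|v\|_*^2=\|v\|^2+\|v'\|^2$. In this subsection, unlabeled norms and inner
products are those of $L^2(\Sigma_0)$.

For a small real parameter $\kappa$, put
$$
p=b(r^2+a^2-\kappa),\qquad V=\Delta/p^2.
$$
When $a=\kappa=0$, we have $V'=-2(r-3M_0)/r^4$. Thus for small $a,\kappa$ the
function $V$ has a single critical point $r_0$ on $[r_-,r_+]$, a
nondegenerate maximum with value $V_0>0$. By Taylor's formula,
$$
z=\operatorname{sgn}(r-r_0)\sqrt{1-V/V_0}
$$
is a smooth function of $(r,a,\kappa)$, with $z(r_\pm)=\pm1$ and
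$z'(r_0)>0$. Since $V'=-2V_0zz'$, we have $z'>0$ on all of $[r_-,r_+]$. The
function $w=zp$ satisfies
\begin{equation}\label{e:good-sign}
2\Delta w'-\Delta'w=p^3(2Vz'-V'z)=2V_0p^3z'>0.
\end{equation}
For a constant $L>0$, define
$$
S=2w\partial_r+w',\qquad A=-\partial_r\Delta\partial_r+q,\qquad q=L(2-z^2).
$$
Because $\Delta(r_\pm)=0$, all $v_1,v_2\in C^\infty(\Sigma_0)$ satisfy
\begin{equation}\label{e:form}
\langle v_1,Av_2\rangle=\int_{\Sigma_0}
\big(\Delta v_1'\bar v_2'+qv_1\bar v_2\big).
\end{equation}

\begin{prop}\label{l:coercive}
There exists $L$ such that for small $a,\kappa$ and all
$v\in C^\infty(\Sigma_0)$,
$$
\Real\langle Sv,Av\rangle\geq c\|v\|_*^2.
$$
\end{prop}
\begin{proof}
We have $(Sv)'=2wv''+3w'v'+w''v$ and $\Real(Sv\,\bar v)=(w|v|^2)'$. Inserting
these into~\eqref{e:form} and integrating by parts, we find
$$
\begin{aligned}
\Real\langle Sv,Av\rangle={}&\int_{\Sigma_0}(2\Delta w'-\Delta'w)|v'|^2
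+\Real\int_{\Sigma_0}\Delta w''v\bar v'\\
&+L\int_{\partial\Sigma_0}p|v|^2+2L\int_{\Sigma_0}pz'z^2|v|^2.
\end{aligned}
$$
Put $\mathcal N=\|v\|^2_{L^2(\partial\Sigma_0)}+\|zv\|^2$.
By~\eqref{e:good-sign},
$$
\Real\langle Sv,Av\rangle\geq c\|v'\|^2+cL\mathcal N-C\|v\|^2,
$$
with $c,C$ independent of $L$. On the other hand,
$$
c\|v\|^2\leq\int_{\Sigma_0}z'|v|^2
=\int_{\partial\Sigma_0}|v|^2-2\Real\int_{\Sigma_0}zv\bar v'
\leq\mathcal N+2\mathcal N^{1/2}\|v'\|.
$$
So $\|v\|^2\leq\beta\|v'\|^2+C_\beta\mathcal N$ for every $\beta>0$. It
suffices to take $\beta$ small and then $L$ large.
\end{proof}

We fix this value of $L$.

\begin{prop}\label{l:high}
There exist $\omega_0>0$ and $\nu_2\in(0,\nu_1]$ such that for small $a$,
$|\omega|\geq\omega_0$, $\gamma\geq-\nu_2$, and $u\in C^\infty(\Sigma)$,
$$
\|u\|_{L^2(K)}\leq C\|P(\omega)u\|_0.
$$
\end{prop}
\begin{proof}
By Proposition~\ref{l:red-shift}, we may assume that $\gamma\leq\gamma_0$,
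and hence that $|\Real\omega|\geq|\omega|/2\geq1$. Expanding in a Fourier
series in $\varphi$, we may also assume that $\partial_\varphi u=imu$ with
$m\in\mathbb Z$. Then~\eqref{e:red-shift} gives
$$
|m|\,\|u\|_0\leq C_1\|P(\omega)u\|_0+C_1|\omega|\,\|u\|_0,
$$
which settles the case $|m|\geq2C_1|\omega|$. In the remaining case,
$\kappa:=am/\Real\omega$ satisfies $|\kappa|\leq4C_1|a|$. We use the
functions $p,z,w$ associated with this $\kappa$.

On our mode, $\mathcal T$ acts as multiplication by $-i\Omega$, where
$\Omega=b((r^2+a^2)\omega-am)$. The first line of~\eqref{e:P} becomes
$$
-\Big(\partial_r+{iy\Omega\over\Delta}\Big)\Delta
\Big(\partial_r+{iy\Omega\over\Delta}\Big)-{\Omega^2\over\Delta}.
$$
Define $\phi(r)$ on $[r_-,r_+]$ by $\phi'=(z-y)\Omega/\Delta$ and
$\phi(r_-)=0$. It is smooth, since $z=y$ at $r_\pm$. Its imaginary part is
uniformly bounded, since $\Imag\Omega=b\gamma(r^2+a^2)$. It is therefore
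enough to prove that
\begin{equation}\label{e:goal}
\|v\|_*\leq C\|F\|,\qquad\text{where }v=e^{-i\phi}u,\quad
F=e^{-i\phi}P(\omega)u.
\end{equation}
Conjugation by $e^{i\phi}$ replaces $y$ by $z$, and
$(1-z^2)/\Delta=1/(V_0p^2)$. Thus
$$
\begin{aligned}
F={}&-(\Delta v')'-i\big(2z\Omega v'+(z\Omega)'v\big)
-{\Omega^2\over V_0p^2}v\\
&+Qv+{b^2\over\Delta_\theta}(a^2\omega^2\sin^2\theta-2am\omega)v.
\end{aligned}
$$
Substituting $am=\kappa\omega-i\kappa\gamma$ and
$\Omega=\omega p+ib\kappa\gamma$, we obtain
\begin{equation}\label{e:normal-form}
F=(A+Q-i\omega S-\omega^2\lambda+E)v,\qquad
\lambda={1\over V_0}-{b^2\over\Delta_\theta}(a^2\sin^2\theta-2\kappa).
\end{equation}
The function $\lambda$ is independent of $r$ and positive for small $a$. The
error $E$ consists of $-q$ and of the terms with a factor $\kappa\gamma$.
Hence $E=e_1\partial_r+\omega e_0$, where
$$
|e_1|+|e_0|+|\partial_re_0|\leq C\varepsilon,\qquad
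\varepsilon:=|a|+|\omega|^{-1}.
$$

Put
$$
R=|\omega|\,\|v\|_*,\qquad
\mathcal A=\langle(A+Q)v,Av\rangle,\qquad
\mathcal B=\langle\lambda v,Av\rangle.
$$
Since $Q$ and $\lambda$ are nonnegative and commute with $\partial_r$,
formula~\eqref{e:form} shows that $\mathcal A$ and $\mathcal B$ are real,
with
$$
\mathcal A\geq\|Av\|^2,\qquad 0\leq|\omega|^2\mathcal B\leq CR^2.
$$
Using the Cauchy--Schwarz inequality for the $e_1$ term and~\eqref{e:form}
for the $e_0$ term, we also get
\begin{equation}\label{e:error}
|\omega|\,|\langle Ev,Av\rangle|\leq C\varepsilon(R\mathcal A^{1/2}+R^2).
\end{equation}
Now pair~\eqref{e:normal-form} with $Av$:
\begin{equation}\label{e:pairing}
\mathcal A-i\omega\langle Sv,Av\rangle-\omega^2\mathcal B
=\langle F-Ev,Av\rangle.
\end{equation}
We use this identity twice. First, it gives
$\mathcal A\leq C(R+\|F\|)\mathcal A^{1/2}+CR^2$, so that
\begin{equation}\label{e:A-bound}
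\mathcal A\leq C(R^2+\|F\|^2).
\end{equation}
Second, multiplying it by $-\bar\omega$ and taking the imaginary part, we get
$$
|\omega|^2\Real\langle Sv,Av\rangle+\gamma(\mathcal A+|\omega|^2\mathcal B)
\leq|\omega|\,|\langle F-Ev,Av\rangle|.
$$
By Proposition~\ref{l:coercive}, \eqref{e:error}, \eqref{e:A-bound}, and
$\gamma\geq-\nu_2$, it follows that
$$
cR^2\leq C(\nu_2+\varepsilon)(R^2+\|F\|^2)+C|\omega|\,\|F\|\,(R+\|F\|).
$$
If $\nu_2$, $|a|$, and $\omega_0^{-1}$ are small enough, then
$R\leq C|\omega|\,\|F\|$, which is~\eqref{e:goal}.
\end{proof}

\subsection{Bounded frequencies}

We fix $\omega_0$ as in Proposition~\ref{l:high}.

\begin{prop}\label{l:low}
There exists $\nu_0\in(0,\nu_2]$ such that for small $a$,
$|\omega|\leq\omega_0$, $\gamma\geq-\nu_0$, and $u\in C^\infty(\Sigma)$,
$$
\|u\|_1\leq C\big(\|P(\omega)u\|_0+|\ell(\omega)u|\big).
$$
\end{prop}
\begin{proof}
Otherwise there are sequences $a_n\to0$, $\omega_n\to\omega$ with
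$\gamma=\Imag\omega\geq0$, and $u_n$ with $\|u_n\|_{H^1(\Sigma)}=1$, along
which the right-hand side tends to zero. After passing to a subsequence,
$u_n$ converges to some $u$, weakly in $H^1(\Sigma)$ and strongly in
$L^2(\Sigma)$. By~\eqref{e:red-shift}, $u$ is not identically zero on
$K\subset\Sigma_0$. In the limit, $a=0$, $P(\omega)u=0$, and
$\ell(\omega)u=0$. We show that these equations force $u=0$ on $\Sigma_0$.

Let $v\in H^1(I)$ be the coefficient of $u$ along a spherical harmonic with
eigenvalue $\mu\geq0$. Then
\begin{equation}\label{e:ode}
-(\Delta v')'+\mu v-i\omega(2Wv'+W'v)-\omega^2hv=0.
\end{equation}
In particular $\Delta v'\in H^1(I)$, and this continuous function vanishes at
$r_\pm$ because $v'\in L^2$. Multiplying~\eqref{e:ode} by $\bar v$ and
integrating over $[r_-,r_+]$, we get
$$
\int\big(\Delta|v'|^2+\mu|v|^2\big)-i\omega\int(2Wv'+W'v)\bar v
-\omega^2\int h|v|^2=0.
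$$
If $\omega=0$, this shows that $u$ is constant on $\Sigma_0$, and the
constant is zero by~\eqref{e:ell-one}. If $\omega\neq0$, multiply by
$-\bar\omega$ and take the imaginary part:
$$
\gamma\int\big(\Delta|v'|^2+\mu|v|^2+|\omega|^2h|v|^2\big)
+|\omega|^2\sum_\pm r_\pm^2|v(r_\pm)|^2=0.
$$
For $\gamma>0$, this gives $v=0$ on $[r_-,r_+]$. For $\gamma=0$, it gives
$v(r_+)=0$. In that case $r_+$ is a regular singular point of~\eqref{e:ode}
with exponents $0$ and $i\sigma$, where
$\sigma=-2\omega r_+^2/\Delta'(r_+)$ is real and nonzero. So
$v=\beta_1+\beta_2(r_+-r)^{i\sigma}+o(1)$ as $r\uparrow r_+$, where
$\beta_1,\beta_2$ are the coefficients of $v$ in the Frobenius basis. This
tends to zero only if $\beta_1=\beta_2=0$, so again $v=0$ on $[r_-,r_+]$.
\end{proof}

\subsection{Contour deformation}

Fix $a_0,\delta_0>0$ so that for $|a|<a_0$ all the above propositions hold
and $[r_--\delta_0,r_++\delta_0]\subset I$. Let
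$\mathcal U=\{\Imag\omega>-\nu_0\}\setminus\{0\}$. For an integer $k\geq0$,
let $\mathcal D_k$ be the closure of $C^\infty(\Sigma)$ in the space
$\{u\in H^{k+1}(\Sigma):P(0)u\in H^k(\Sigma)\}$, with the graph norm. Since
$P(\omega)-P(0)$ has order one, $P(\omega):\mathcal D_k\to H^k(\Sigma)$ is a
holomorphic family of bounded operators. By density, the estimates of
Propositions~\ref{l:red-shift}, \ref{l:high}, and~\ref{l:low} hold on
$\mathcal D_k$, with~\eqref{e:higher} valid up to order $k$, and so
does~\eqref{e:conservation}.

\begin{prop}\label{l:resolvent}
For $\omega\in\mathcal U$, the operator
$P(\omega):\mathcal D_k\to H^k(\Sigma)$ is invertible, and
\begin{equation}\label{e:resolvent}
\|u\|_{k+1}\leq C_k\big(|\omega|+|\omega|^{-1}\big)\|P(\omega)u\|_k,\qquad
u\in\mathcal D_k.
\end{equation}
\end{prop}
\begin{proof}
Let $k=0$. For $|\omega|\geq\omega_0$, the estimate follows
from~\eqref{e:red-shift} and Proposition~\ref{l:high}. For
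$|\omega|\leq\omega_0$, it follows from~\eqref{e:conservation} and
Proposition~\ref{l:low}. The case of general $k$ follows by induction
from~\eqref{e:higher}, since
$\langle\omega\rangle\|\cdot\|_{k-1}\leq\|\cdot\|_k$.

Thus $P(\omega):\mathcal D_k\to H^k$ is bounded below, locally uniformly on
$\mathcal U$. By the Neumann series, the set of points where it is invertible
is open and closed in the connected set $\mathcal U$. To see that this set is
nonempty, take $\omega=i\gamma$ with $\gamma$ large, and
$\chi\in C_0^\infty(\mathbb R)$ with $\int e^{-\gamma t}\chi\,dt=1$. Given
$F_0\in C^\infty(\Sigma)$, let $U$ be the forward solution of
$PU=\chi(t)F_0$. By (F1), the function $\int e^{-\gamma t}U\,dt$ lies in
$H^{k+2}(\Sigma)\subset\mathcal D_k$, and $P(i\gamma)$ maps it to $F_0$. So
the range of $P(i\gamma)$ is dense as well as closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
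Let first $f\in C_0^\infty(\mathbb R\times\Sigma)$, and let $u$ be the
forward solution of $Pu=F:=\rho^2f$. The transform
$\hat F(\omega)=\int e^{i\omega t}F\,dt$ is entire and rapidly decreasing in
horizontal strips. By (F1), $\hat u(\omega)=P(\omega)^{-1}\hat F(\omega)$ for
large $\Imag\omega$. By Proposition~\ref{l:resolvent}, the
$\mathcal D_k$-valued function
$$
v(\omega)=-i\omega P(\omega)^{-1}\hat F(\omega)
$$
is holomorphic on $\mathcal U$ and bounded near $0$, so it extends
holomorphically to $0$. We have $P(\omega)v(\omega)=-i\omega\hat F(\omega)$
and, by~\eqref{e:conservation},
$\ell(\omega)v(\omega)=\int_{\Sigma_0}\hat F(\omega)$. Letting $\omega\to0$
and using~\eqref{e:ell-one}, we find
$$
P(0)v(0)=0,\qquad \ell(0)v(0)=b^2\int_Mf\,d\Vol=\ell(0)(\Pi_0f).
$$
Since $P(0)1=0$, Proposition~\ref{l:low} applied to $v(0)-\Pi_0f$ shows that
$v(0)=\Pi_0f$.

By~\eqref{e:resolvent}, we may move the contour in the Fourier inversion
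formula down to $\Imag\omega=-\nu$, for any $\nu\in(0,\nu_0)$. The only pole
crossed is at $0$, with residue $i\Pi_0f$, so
$$
u-\Pi_0f={1\over2\pi}\int_{\Imag\omega=-\nu}
e^{-i\omega t}P(\omega)^{-1}\hat F(\omega)\,d\omega.
$$
On this line, \eqref{e:resolvent} gives
$\|P(\omega)^{-1}\hat F(\omega)\|_{k+1}\leq C\|\hat F(\omega)\|_{k+1}$. By
Plancherel's theorem,
\begin{equation}\label{e:final}
\|e^{\nu t}(u-\Pi_0f)\|_{H^s(\mathbb R\times\Sigma)}\leq
C\|e^{\nu t}f\|_{H^s(\mathbb R\times\Sigma)}
\end{equation}
for every integer $s=k+1\geq1$. Interpolating the linear map
$e^{\nu t}f\mapsto e^{\nu t}(u-\Pi_0f)$, we get~\eqref{e:final} for all real
$s\geq1$.

Now let $u,f$ be as in the theorem. Extend $f$ to $\mathbb R\times\Sigma$ by
a Sobolev extension operator acting only in $r$. The extension $\tilde f$
vanishes for large negative $t$, and
$\|e^{\nu t}\tilde f\|_{H^s}\leq C\|e^{\nu t}f\|_{H^s(M_\delta)}$. Choose
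$f_n\in C_0^\infty(\mathbb R\times\Sigma)$, supported in a common set
$\{t>-T_1\}$, with $e^{\nu t}f_n\to e^{\nu t}\tilde f$ in $H^s$. Let $u_n$ be
the forward solutions of $\Box_gu_n=f_n$. Then $\Pi_0f_n\to\Pi_0f$ by the
Cauchy--Schwarz inequality. Also $u_n\to u$ in $H^1_{\loc}(M_\delta)$, by
(F2) on the slices $[r_--\delta',r_++\delta']\times\mathbb S^2$ with
$0<\delta'<\delta$. Passing to the limit in~\eqref{e:final}
proves~\eqref{e:main}.
\end{proof}

\end{document}
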